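\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}

\title{Squares and cubes of linear orders:\\ a solution of two problems of Sierpi\'nski}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1958 Sierpi\'nski asked whether two linear orders can have isomorphic squares but non-isomorphic cubes, and whether they can have isomorphic cubes but non-isomorphic squares. We answer both questions affirmatively, with explicit countable orders. More generally, $X^m\cong Y^m$ implies $X^n\cong Y^n$ for all linear orders if and only if $m$ divides $n$. This follows from a representation theorem: the positive cone of every left-ordered group embeds in the semigroup of order types under the lexicographic product. In contrast, no nontrivial group embeds in that semigroup.
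\end{abstract}

\section{Introduction}

The lexicographic product $XY$ of linear orders is obtained by replacing every point of $X$ by a copy of $Y$. Put
\[
\Sp(X,Y)=\{n\ge1: X^n\cong Y^n\}.
\]
On page 232 of \emph{Cardinal and Ordinal Numbers} \cite{S}, Sierpi\'nski raised the following two problems.
\begin{itemize}
\item[(P1)] Are there linear orders with $X^2\cong Y^2$ but $X^3\not\cong Y^3$?
\item[(P2)] Are there linear orders with $X^3\cong Y^3$ but $X^2\not\cong Y^2$?
\end{itemize}
They belong to a more general question. A semigroup $G$ is \emph{representable} if there are pairwise non-isomorphic linear orders $X_g$ ($g\in G$) with $X_gX_h\cong X_{gh}$. Which semigroups are representable?

\subsection*{Previous results}

Davis, and then Davis and Sierpi\'nski \cite{DS}, found non-isomorphic orders with isomorphic squares. In all their examples $\Sp(X,Y)=\{2,3,4,\dots\}$; see the introduction of \cite{E2}.

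Ervin \cite{E2} lists five problems on products from Sierpi\'nski's book, three of which he solved in \cite{E1,E2}. In particular he proved that $X^n\cong X$ for some $n>1$ implies $X^2\cong X$ \cite{E1}. Equivalently, no nontrivial finite cyclic group is representable. This rules out the usual way of solving problems like (P1) and (P2) in other classes of structures.

The remaining two problems are (P1) and (P2). They are recorded as open in \cite[Section 7]{E1} and \cite[Q3, Q4]{E2}, and the latter paper describes the representation question as wide open. We know of no later solution.

\subsection*{New results}

We work in ZFC. Our first theorem solves both problems.

\begin{thm}\label{A}
\begin{itemize}
\item[(a)] There are countable linear orders $X,Y$ such that $X^n\cong Y^n$ if and only if $n$ is even.
\item[(b)] There are countable linear orders $X,Y$ such that $X^n\cong Y^n$ if and only if $n\ge3$.
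\end{itemize}
\end{thm}

A \emph{left-ordered group} is a group $\Gamma$ with a linear order invariant under left multiplication. Its \emph{positive cone} is the semigroup $\Gamma_+=\{g:g>1\}$.

\begin{thm}\label{B}
The positive cone of every left-ordered group $\Gamma$ is representable, by orders of cardinality $(2^{|\Gamma|})^+$.
\end{thm}

This settles Sierpi\'nski's problems for every pair of exponents.

\begin{cor}\label{C}
For every $d\ge1$ there are linear orders $X,Y$ with $\Sp(X,Y)=\{d,2d,3d,\dots\}$. Hence the implication $X^m\cong Y^m\Rightarrow X^n\cong Y^n$ holds for all linear orders if and only if $m$ divides $n$.
\end{cor}

In Theorem~\ref{B} the cone cannot be replaced by the whole group. The next result extends the main theorem of \cite{E1} from finite cyclic groups to all groups. The identity of the group is not assumed to be represented by the one-point order.

\begin{thm}\label{D}
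No nontrivial group is representable.
\end{thm}

\subsection*{Method}

Our starting point is the method of coding trees, which Barbina and Chicot \cite{BC}, following Campero-Arena and Truss \cite{CT}, used to classify the countable lower 1-transitive orders. It has two parts. First, an order is built from functions on a chain of levels that need not be well founded, and \emph{default values} make lexicographic comparison possible. Second, the levels are recovered from the order as a chain of \emph{invariant partitions} into convex sets.

For Theorem~\ref{B} we take the levels to be an interval of a left-ordered group. Multiplying orders stacks their levels, and so corresponds to multiplication in the group. The new ingredient is that the default values just after a gap in the levels record what the function did just before the gap. This forces isomorphisms to preserve the levels. The orders in Theorem~\ref{A} are built from $\Z$, $\omega$, $\omega^*$ and coloured rationals, and those in part (a) are told apart by climbing a chain of invariant partitions.

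Countable orders of the form ``left part $+$ shuffle $+$ right part'', which we use in Section~\ref{sec:countable}, were studied by Ervin and Gu \cite{EG}. The alternating argument in Lemma~\ref{step} is adapted from the proof of \cite[Theorem 6.1]{E1}. Our use of Lindenbaum's theorem in Section~\ref{sec:groups} is also inspired by \cite{E1}. Sections~\ref{sec:countable}, \ref{sec:cones} and \ref{sec:groups} are independent of each other.

\section{Preliminaries}

We write $A+B$ for $A$ followed by $B$, and $A^*$ for the reverse of $A$. With our convention $2A=A+A$ and $\omega A=A+A+\cdots$, and $\Z\omega$ consists of $\Z$ copies of $\omega$. The product is associative, and $(\sum_i A_i)C\cong\sum_i A_iC$ for every ordered sum.

The \emph{blocks} of a linear order are the classes of the equivalence relation ``only finitely many points lie between $x$ and $y$''. They are convex, and isomorphisms map blocks to blocks. Every convex copy of $\Z$ is a block.

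We use two classical theorems. Both can be found in \cite[Section 2]{E1}.

\medskip\noindent
\textbf{Skolem's theorem.} Up to colour-preserving isomorphism there is exactly one countable dense order without endpoints that is coloured with $r$ given colours, each occurring densely.

\medskip\noindent
\textbf{Lindenbaum's theorem.} If $A$ is isomorphic to an initial segment of $B$, and $B$ is isomorphic to a final segment of $A$, then $A\cong B$.

\medskip
The \emph{shuffle} $\Q[I_1,\dots,I_r]$ is obtained from Skolem's order by replacing each point of colour $j$ by the order $I_j$. Thus $\Q[I_1,\dots,I_r]\,C\cong\Q[I_1C,\dots,I_rC]$. Let $S=\Q[I_1,\dots,I_r]$, let $I$ be one of the $I_j$, and let $C$ be countable and nonempty. Then
\begin{gather}
S+I+S\cong S,\qquad CS\cong S,\label{s1}\\
C(S+I)\cong S\ \text{ if $C$ has no maximum},\qquad
C(I+S)\cong S\ \text{ if $C$ has no minimum}.\label{s2}
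\end{gather}
Indeed, each left-hand side is a sum of copies of the $I_j$ over a countable dense order without endpoints in which every colour is dense.

\section{Countable examples}\label{sec:countable}

\subsection{Proof of Theorem~\ref{A}(a)}

For orders $A,B$ put
\[
S(A,B)=\Q[A+B,\,B+A],\qquad F(A,B)=A+S(A,B)+B.
\]
Note that $S(A,B)\cong S(B,A)$ and $F(A,B)\,C\cong F(AC,BC)$. Our orders are
\[
X=F(\Z\omega,\ \Z\omega^*),\qquad Y=F(\Z\omega^*,\ \Z\omega).
\]

Write $S=S(A,B)$. By regrouping and \eqref{s2},
\begin{align*}
\omega\, F(A,B)&\cong A+\omega\bigl(S+(B+A)\bigr)\cong A+S,\\
\omega^* F(A,B)&\cong \omega^*\bigl((B+A)+S\bigr)+B\cong S+B.
\end{align*}
Since $\Z(S+B)\cong\Z(B+S)$, it follows that
\begin{equation}\label{key}
(\Z\omega)\,F(A,B)\cong\Z(A+S),\qquad (\Z\omega^*)\,F(A,B)\cong\Z(B+S).
\end{equation}

Define $A_1=\Z\omega$, $B_1=\Z\omega^*$ and
\[
A_{n+1}=\Z\bigl(A_n+S(A_n,B_n)\bigr),\qquad B_{n+1}=\Z\bigl(B_n+S(A_n,B_n)\bigr).
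\]
Let $X_n=F(A_n,B_n)$ and $Y_n=F(B_n,A_n)$, so that $X=X_1$ and $Y=Y_1$. By \eqref{key},
\[
A_1X_n\cong B_1Y_n\cong A_{n+1},\qquad B_1X_n\cong A_1Y_n\cong B_{n+1}.
\]
Therefore
\begin{align*}
XX_n&\cong F(A_1X_n,B_1X_n)\cong X_{n+1},\\
YX_n&\cong F(B_1X_n,A_1X_n)\cong Y_{n+1},\\
YY_n&\cong F(B_1Y_n,A_1Y_n)\cong X_{n+1}.
\end{align*}
By induction, $X^n\cong X_n$ for all $n$, while $Y^n\cong X_n$ for even $n$ and $Y^n\cong Y_n$ for odd $n$. It remains to prove that $X_n\not\cong Y_n$.

An \emph{$n$-decomposition} of an order is a partition into convex parts, each labelled $\la$ or $\lb$, such that the parts labelled $\la$ are isomorphic to $A_n$ and those labelled $\lb$ are isomorphic to $B_n$.

\begin{lemma}\label{unique}
A linear order $L$ has at most one $n$-decomposition.
\end{lemma}

\begin{proof}
Suppose $L$ has a $1$-decomposition. Its parts have no endpoints, so the blocks of $L$ are the displayed copies of $\omega$ and $\omega^*$ inside the parts. In the ordered set of blocks of $L$, each part becomes a convex copy of $\Z$, hence a block. So the parts are determined by $L$. The label of a part is determined by whether its blocks have type $\omega$ or $\omega^*$.

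Assume the lemma for $n$, and let $\mathcal D$ be an $(n+1)$-decomposition of $L$. Subdivide its parts according to the definitions of $A_{n+1}$ and $B_{n+1}$. The result is the unique $n$-decomposition of $L$. Let $K$ be the labelled ordered set of parts of this $n$-decomposition; it does not depend on $\mathcal D$. Now $\mathcal D$ corresponds to a partition of $K$ into convex copies of the labelled orders
\[
\Z(\la+s)\quad\text{and}\quad\Z(\lb+s),\qquad\text{where } s=\Q[\la+\lb,\ \lb+\la].
\]
Neither these orders nor $s$ have endpoints, and every point of $s$ has an immediate neighbour.

Let $K_0$ be the set of points of $K$ with no immediate neighbour. It consists exactly of the points outside the copies of $s$. Thus $K_0$ meets each part in a copy of $\Z$ that is convex in $K_0$ and is cofinal and coinitial in that part. The parts are therefore the convex hulls in $K$ of the blocks of the order $K_0$. The label of a part is the common label of its points in $K_0$. So $\mathcal D$ is determined by $L$.
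\end{proof}

By their definitions, $X_n$ has an $n$-decomposition whose first part is labelled $\la$, and $Y_n$ has one whose first part is labelled $\lb$. Lemma~\ref{unique} gives $X_n\not\cong Y_n$. \qed

\subsection{Proof of Theorem~\ref{A}(b)}

Put
\[
P=\Q[1,\omega],\qquad M=P+\omega,\qquad R=\Q[2,\omega]+\omega,\qquad V=P+\Q[R+P]+R.
\]

\begin{prop}\label{index}
$V^2\not\cong V^3\cong V^4$.
\end{prop}

\begin{proof}
By \eqref{s1},
\[
2V=P+\bigl(\Q[R+P]+(R+P)+\Q[R+P]\bigr)+R\cong V.
\]
Hence $RV\cong\Q[2V,\omega V]+\omega V\cong\Q[V,\omega V]+\omega V\cong MV$. Also $M+P\cong P$ and $\Q[P]\cong P\cong P+P$ by \eqref{s1}. So
\[
V^2\cong\bigl(P+\Q[M+P]+M\bigr)V\cong MV\cong PV+\omega V.
\]
Neither $M$ nor $P$ has a maximum, so $MM\cong PM\cong P$ by \eqref{s2}. Therefore
\[
V^3\cong MV^2\cong MMV\cong PV,\qquad V^4\cong PV^2\cong PMV\cong PV.
\]

It remains to distinguish $PV+\omega V$ from $PV$. Both are sums of copies of $P$ and $R$, which have no endpoints. So their blocks are the displayed copies of $1$, $2$ and $\omega$ inside these summands. Call a block $C$ of type $\omega$ \emph{mixed} if every nonempty initial segment of the set of points above $C$ contains both a one-element block and a two-element block.

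The order $PV$ has cofinally many mixed blocks. Indeed, the points $p\in P$ with no immediate successor are cofinal in $P$. Let $C$ be the last block of the copy of $V$ that replaces such a point. Every nonempty initial segment of the set above $C$ contains a whole copy of $V$, so $C$ is mixed.

On the other hand, the final segment $\omega V$ of $PV+\omega V$ contains no mixed block. A block in a copy of $P$ is followed by the rest of that copy, which has no two-element block. A block in a copy of $R$, other than the last, is followed by the rest of that copy, which has no one-element block. Finally, each copy of $R$ in $\omega V$ is immediately followed by a copy of $P$, so its last block is not mixed either. Thus $V^2\not\cong V^3$.
\end{proof}

Take $X=V$ and $Y=V^2$. For $n\ge3$ both $X^n$ and $Y^n$ are isomorphic to $V^3$. But $X^2=V^2\not\cong V^4\cong Y^2$, and hence also $X\not\cong Y$. \qed

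\section{Positive cones}\label{sec:cones}

Let $\Gamma$ be a left-ordered group. We may assume that it is nontrivial, and hence infinite. Order the direct product $\Lambda=\Gamma\times\Z$ lexicographically. This is a left-ordered group in which every element $\lambda$ has an immediate successor $\lambda^+$ and an immediate predecessor. The map $g\mapsto(g,0)$ embeds $\Gamma_+$ in $\Lambda_+$, so it suffices to represent $\Lambda_+$. We call the elements of $\Lambda$ \emph{levels}.

Let $\kappa$ be the successor cardinal of $2^{|\Lambda|}$. It is regular and greater than $|\Lambda|$. Every function $\Lambda\to\kappa$ is bounded, so $\kappa^{|\Lambda|}=\kappa$. Our alphabet is the linear order
\[
E=\kappa^*+\kappa=\{\cdots<\bar\alpha<\cdots<\bar1<\bar0<0<1<\cdots<\alpha<\cdots\}.
\]
The letters $\bar\alpha$ are called \emph{barred}. The order $E$ has exactly one block of type $\Z$, and the set of points above that block is the well-ordered set $\kappa\setminus\omega$. Hence
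\begin{equation}\label{fix}
\text{every automorphism of $E$ fixes $\kappa\setminus\omega$ pointwise.}
\end{equation}

\subsection{The construction}

A \emph{word} is a function from a convex subset of $\Lambda$ to $E$. The group $\Lambda$ acts on words by translation: $(gx)(\lambda)=x(g^{-1}\lambda)$.

A \emph{gap} is a nonempty proper initial segment $D$ of $\Lambda$ with no maximum; an example is $\{(g,n):g\le1\}$. Consider the words whose domain contains a nonempty final segment of $D$. Two of them \emph{have the same germ at $D$} if they agree on some nonempty final segment of $D$. A \emph{germ} is a gap together with an equivalence class of this relation. The group $\Lambda$ acts on germs, and there are at most $\kappa$ germs. Fix an injection
\[
\code:\{\text{germs}\}\longrightarrow\kappa\setminus\omega\subseteq E.
\]
For each germ $\sigma$ define the \emph{default word} $d_\sigma:\Lambda\to E$ by
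\[
d_\sigma(\lambda)=\code(\lambda^{-1}\sigma).
\]
Default words contain no barred letters, and $gd_\sigma=d_{g\sigma}$. Moreover,
\begin{equation}\label{inj}
\text{if $d_\sigma(\lambda)=d_\tau(\lambda)$ for even one level $\lambda$, then $\sigma=\tau$.}
\end{equation}

Let $\tau$ be a germ at $D$. If $\tau$ is the germ at $D$ of a default word $d_\sigma$, put $s(\tau)=\sigma$; this is well defined by \eqref{inj}. Otherwise put $s(\tau)=\tau$. In either case $s(g\tau)=gs(\tau)$.

A gap $D$ \emph{cuts} a word $x$ if $\dom x$ meets both $D$ and its complement. We call $x$ \emph{legal} if it obeys the following rule.
\begin{quote}
Whenever a gap $D$ cuts $x$, and $\tau$ is the germ of $x$ at $D$, the word $x$ agrees with $d_{s(\tau)}$ on some nonempty initial segment of $\dom x\setminus D$.
\end{quote}
So a word that follows a default word up to a gap continues to follow it for a while. Any other word must record its germ just after the gap.

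The rule at $D$ depends only on the letters near $D$, and it is invariant under translation. Hence translates of legal words, their restrictions to convex sets, and unions of chains of legal words are legal. Default words and one-letter words are legal.

\begin{lemma}\label{concat}
Let $a<b<c$ be levels. A word with domain $[a,c)$ is legal if and only if its restrictions to $[a,b)$ and $[b,c)$ are legal.
\end{lemma}

\begin{proof}
A gap has no maximum, so it cannot separate $b$ from its immediate predecessor. Hence every gap that cuts the word cuts one of the two restrictions.
\end{proof}

For $a<b$, let $W(a,b)$ be the set of legal words with domain $[a,b)$. A \emph{prefix} of $W(a,b)$ is a legal word $p$ whose domain is an initial segment of $[a,b)$, possibly empty. Its \emph{cone} is
\[
[p]=\{x\in W(a,b):x\supseteq p\}.
\]
A prefix with domain $[a,\lambda)$, where $a\le\lambda<b$, is a \emph{node of level $\lambda$}. If a prefix is neither a node nor a member of $W(a,b)$, then its domain is a nonempty final segment of a gap. Its germ at that gap will simply be called its germ.

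\begin{lemma}\label{basic}
Every cone is nonempty. For distinct $x,y\in W(a,b)$ there is a least level $\Delta(x,y)$ at which they differ.
\end{lemma}

\begin{proof}
By Lemma~\ref{concat}, a node of level $\lambda$ can be completed by any default word on $[\lambda,b)$. Suppose instead that a prefix $p$ ends at a gap $D$ and has germ $\tau$. Complete it by $d_{s(\tau)}$ on $[a,b)\setminus D$. The rule holds at $D$, and every other gap that cuts the completed word cuts one of its two legal pieces.

Let $p$ be the longest common prefix of $x\ne y$. If $p$ ended at a gap, both words would follow the same default word just after that gap, contrary to maximality. So $p$ is a node, and its level is $\Delta(x,y)$.
\end{proof}

Order $W(a,b)$ lexicographically, by comparing letters at the level $\Delta(x,y)$. This is a linear order, and
\begin{equation}\label{ultra}
\Delta(x,z)=\min\{\Delta(x,y),\Delta(y,z)\}\qquad\text{for }x<y<z.
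\end{equation}
Cones are convex. If two cones meet, one of the two prefixes extends the other. For a node $p$ and $e\in E$, let $pe$ be the prefix obtained by appending the letter $e$. Then
\begin{equation}\label{sum}
[p]=\sum_{e\in E}[pe].
\end{equation}
In particular, the cone of a node has no endpoints and has cofinality $\kappa$. Also $|W(a,b)|=\kappa$.

By Lemma~\ref{concat} and translation invariance,
\begin{equation}\label{mult}
W(a,b)\,W(b,c)\cong W(a,c),\qquad W(ga,gb)\cong W(a,b).
\end{equation}
The main task is to prove the following.

\begin{prop}\label{rigid}
If $a,a'<b$ and $W(a,b)\cong W(a',b)$, then $a=a'$.
\end{prop}

For each level $\lambda\in[a,b)$, the cones of the nodes of level $\lambda$ partition $W(a,b)$ into convex sets. The proof will show that every isomorphism preserves each of these partitions, together with its level.

\subsection{Recognising nodes}

For a subset $C$ of an order, let $\dn C$ and $\up C$ be its downward and upward closures.

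\begin{lemma}\label{ends}
The map $p\mapsto\dn[p]$ is a bijection from the nodes of $W(a,b)$ onto the initial segments of $W(a,b)$ of cofinality $\kappa$.
\end{lemma}

\begin{proof}
By \eqref{sum}, $\dn[p]$ has cofinality $\kappa$ for every node $p$. If $\dn[p]=\dn[q]$, then the cones meet, so we may assume $q\supseteq p$. If $q\ne p$, then $[q]$ lies in some $[pe]$ and is not cofinal in $[p]$. So the map is injective.

Let $(x_\xi)_{\xi<\kappa}$ be strictly increasing and cofinal in an initial segment $J$. Every monotone $\kappa$-sequence in $\Lambda$ is eventually constant, because $\kappa$ is regular and $|\Lambda|<\kappa$. By \eqref{ultra}, for fixed $\xi$ the sequence $\Delta(x_\xi,x_\eta)$, $\eta>\xi$, is weakly decreasing. Let $\lambda_\xi$ be its eventual value. By \eqref{ultra} again, the sequence $(\lambda_\xi)$ is weakly increasing, so it has a constant value $\lambda$ for $\xi\ge\xi_0$.

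All the $x_\xi$ with $\xi\ge\xi_0$ therefore extend one node $p$ of level $\lambda$. Their letters $x_\xi(\lambda)$ are weakly increasing and not eventually constant, so they form a subset of $E$ of order type $\kappa$. Such a subset is cofinal in $E$. Hence $J=\dn[p]$.
\end{proof}

Now fix an isomorphism $\varphi:W\to W'$, where $W=W(a,b)$ and $W'=W(a',b)$. By Lemma~\ref{ends} there is a bijection $r\mapsto\hat r$ from the nodes of $W$ to the nodes of $W'$ such that
\[
\varphi(\dn[r])=\dn[\hat r].
\]
Call $r$ \emph{displaced} if $r$ and $\hat r$ have different levels. A \emph{matched pair} $(p,q)$ consists of a prefix $p$ of $W$ and a prefix $q$ of $W'$ with $\varphi([p])=[q]$.

\begin{lemma}\label{still}
Let $(p,q)$ be a matched pair such that no node $r\supseteq p$ is displaced. Then:
\begin{itemize}
\item[(a)] $[a,b)\setminus\dom p=[a',b)\setminus\dom q$;
\item[(b)] if $x\in[p]$, $\lambda\in[a,b)\setminus\dom p$ and $x(\lambda)\in\kappa\setminus\omega$, then $\varphi(x)(\lambda)=x(\lambda)$.
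\end{itemize}
\end{lemma}

\begin{proof}
Let $x<y$ lie in $[p]$, and put $\lambda=\Delta(x,y)$. Say that a node $r$ \emph{separates} $x$ and $y$ if $\dn[r]$ contains $x$ but not $y$. In that case $[r]$ meets the interval $[x,y)$ and omits $y$. So $r$ properly extends the common prefix $x\res[a,\lambda)$. In particular $r\supseteq p$, and the level of $r$ is at least $\lambda^+$. If $\lambda^+<b$, then $x\res[a,\lambda^+)$ is a separating node of level $\lambda^+$.

Thus $\Delta(x,y)^+$ is the least level of a separating node if there is one, and is $b$ otherwise. The same description holds in $W'$. The map $r\mapsto\hat r$ takes the nodes separating $x,y$ onto the nodes separating $\varphi(x),\varphi(y)$, and by hypothesis it preserves their levels. Hence
\begin{equation}\label{iso}
\Delta(\varphi(x),\varphi(y))=\Delta(x,y)\qquad\text{for all distinct }x,y\in[p].
\end{equation}
The set of values of $\Delta$ on $[p]$ is exactly $[a,b)\setminus\dom p$, and similarly for $q$. This proves (a).

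For (b), put $r=x\res[a,\lambda)$ and $r'=\varphi(x)\res[a',\lambda)$. The cone $[r]$ consists of $x$ and those $y\in[p]$ with $\Delta(x,y)\ge\lambda$. By (a), $[r']$ has the same description inside $[q]$. So \eqref{iso} gives $\varphi([r])=[r']$. Two distinct points of $[r]$ lie in the same summand $[re]$ exactly when their first difference is greater than $\lambda$. Hence $\varphi$ maps the summands of $[r]$ onto those of $[r']$. It thus induces an automorphism of $E$ taking $x(\lambda)$ to $\varphi(x)(\lambda)$. Now apply \eqref{fix}.
\end{proof}

\subsection{No node is displaced}

Call a matched pair $(p,q)$ \emph{discordant} if the following hold.
\begin{itemize}
\item[(i)] The domains of $p$ and $q$ are nonempty and have no maximum, and barred letters occur cofinally in both words.
\item[(ii)] The set $\{\lambda\in\dom p\cap\dom q:p(\lambda)\ne q(\lambda)\}$ is cofinal in $\dom p\cap\dom q$.
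\end{itemize}
Condition (ii) holds vacuously if the two domains are disjoint.

\begin{lemma}\label{step}
If $(p,q)$ is a matched pair and some node $p_0\supseteq p$ is displaced, then there is a discordant pair $(p',q')$ with $p'\supsetneq p$ and $q'\supsetneq q$.
\end{lemma}

\begin{proof}
Put $q_0=\hat p_0$. We first check that $q_0\supseteq q$. The sets $\varphi([p_0])\subseteq[q]$ and $[q_0]$ are nonempty final segments of $\dn[q_0]$. So $[q]$ contains a nonempty final segment of $[q_0]$. Hence $q$ and $q_0$ are comparable, and by \eqref{sum}, $q$ cannot properly extend $q_0$.

We construct nodes $p_{n+1}=p_ne_n$ and $q_{n+1}=q_ne_n$, appending the same letter $e_n$ on both sides, so that
\begin{equation}\label{alt}
\varphi(\dn[p_n])=\dn[q_n]\ \text{ for even $n$},\qquad
\varphi(\up[p_n])=\up[q_n]\ \text{ for odd $n$}.
\end{equation}
The letter $e_n$ will occur in neither $p_n$ nor $q_n$, and it will be barred when $n$ is odd. Write $\lambda_n$ and $\mu_n$ for the levels of $p_n$ and $q_n$. Since $\lambda_0\ne\mu_0$, we will have $\lambda_n\ne\mu_n$ for all $n$.

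Suppose that $n$ is even. For $\alpha<\kappa$ put
\[
J_\alpha=\varphi\bigl(W\setminus\up[p_n\alpha]\bigr),\qquad J'_\alpha=W'\setminus\up[q_n\alpha].
\]
These are two increasing sequences of proper initial segments of $\dn[q_n]$. Each is continuous at limit ordinals and has union $\dn[q_n]$. So for every $\alpha$ there is $\beta>\alpha$ with $J_\alpha\subseteq J'_\beta$ and $J'_\alpha\subseteq J_\beta$. Iterating this $\omega$ times and taking the supremum shows that $J_\alpha=J'_\alpha$ for unboundedly many $\alpha<\kappa$. Fewer than $\kappa$ letters occur in $p_n$ and $q_n$, so we can choose such an $\alpha$ that occurs in neither. Put $e_n=\alpha$. Then \eqref{alt} holds for $n+1$.

If $n$ is odd, apply the same argument to the final segments $\varphi(W\setminus\dn[p_n\bar\alpha])$ and $W'\setminus\dn[q_n\bar\alpha]$ of $\up[q_n]$. It yields a suitable barred letter $e_n$.

We must check that $p_{n+1}$ and $q_{n+1}$ are nodes, that is, that neither $\lambda_n^+$ nor $\mu_n^+$ equals $b$. These two levels are different, so at most one of them equals $b$. If one did, then one of the cones $[p_{n+1}]$, $[q_{n+1}]$ would be a singleton and the other would have no endpoints. This contradicts \eqref{alt} for $n+1$. So the construction continues for all $n$.

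Let $p'=\bigcup_np_n$ and $q'=\bigcup_nq_n$. The cones $[p_n]$ are convex and decreasing, so
\[
[p']=\bigcap_{n\text{ even}}\dn[p_n]\ \cap\bigcap_{n\text{ odd}}\up[p_n],
\]
and likewise for $q'$. By \eqref{alt}, $(p',q')$ is a matched pair. It clearly satisfies (i).

For (ii), suppose that $\lambda_0<\mu_0$; the other case is symmetric. Then $\lambda_n<\mu_n$ for all $n$. If $\dom p'\cap\dom q'$ is nonempty, it contains $\lambda_n$ for all large $n$, and these levels are cofinal in it. For such $n$ we have
$p'(\lambda_n)=e_n\ne q_n(\lambda_n)=q'(\lambda_n)$.
\end{proof}

\begin{lemma}\label{none}
There is no discordant pair.
\end{lemma}

\begin{proof}
Order the discordant pairs by extension in both coordinates. The union of a nonempty chain of them is discordant: the cone of a union is the intersection of the cones, and (i) and (ii) pass to unions. So if there is a discordant pair, Zorn's lemma gives a maximal one, $(p,q)$. By Lemma~\ref{step}, no node extending $p$ is displaced. Hence Lemma~\ref{still} applies.

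By (i) and Lemma~\ref{still}(a), the prefixes $p$ and $q$ end at the same gap $D$. Let $\sigma$ and $\tau$ be their germs. By (ii), $\sigma\ne\tau$. By (i), neither is the germ of a default word, so $s(\sigma)=\sigma$ and $s(\tau)=\tau$.

Choose $x\in[p]$. Both $x$ and $\varphi(x)\in[q]$ are legal, so there is $\lambda\in[a,b)\setminus D$ with
\[
x(\lambda)=d_\sigma(\lambda),\qquad\varphi(x)(\lambda)=d_\tau(\lambda).
\]
By Lemma~\ref{still}(b) these two letters are equal. Now \eqref{inj} gives $\sigma=\tau$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
The two empty prefixes form a matched pair. By Lemmas~\ref{step} and \ref{none}, no node is displaced. Lemma~\ref{still}(a) then gives $[a,b)=[a',b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
For $g\in\Lambda_+$ put $X_g=W(1,g)$. By \eqref{mult},
\[
X_gX_h\cong W(1,g)\,W(g,gh)\cong X_{gh}.
\]
If $X_g\cong X_h$, then $W(g^{-1},1)\cong W(h^{-1},1)$ by \eqref{mult}, and so $g=h$ by Proposition~\ref{rigid}. Each $X_g$ has cardinality $\kappa=(2^{|\Gamma|})^+$.
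\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Let $\Z^d$ have basis $u_i$, indexed by $i\in\Z/d\Z$, and let $\theta$ be the automorphism $u_i\mapsto u_{i+1}$. Let $\Gamma=\Z^d\rtimes\Z$, with multiplication
\[
(v,k)(w,l)=(v+\theta^kw,\ k+l).
\]
Call $(v,k)$ positive if $k>0$, or if $k=0$ and $v$ is lexicographically positive. The positive elements are closed under multiplication, and for $g\ne1$ exactly one of $g,g^{-1}$ is positive. So declaring $g<h$ when $g^{-1}h$ is positive makes $\Gamma$ a left-ordered group.

The elements $x=(0,1)$ and $y=(u_0-u_1,1)$ are positive, and
\[
x^n=(0,n),\qquad y^n=(u_0-u_n,\ n).
\]
Thus $x^n=y^n$ if and only if $d$ divides $n$. The orders that represent $x$ and $y$ in Theorem~\ref{B} prove the first assertion. Taking $d=m$ shows that the implication fails when $m$ does not divide $n$. It clearly holds when $m$ divides $n$.
\end{proof}

\section{No nontrivial group is representable}\label{sec:groups}

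Suppose that a group is represented. Let $U$ represent its identity, let $X$ represent any element, and let $X'$ represent the inverse of that element. Then
\[
U^2\cong U,\qquad UX\cong XU\cong X,\qquad XX'\cong X'X\cong U.
\]
To prove Theorem~\ref{D} we show that $X\cong U$. This is clear if $|U|\le1$, so assume $|U|\ge2$.

Let $\mathcal C$ be the class of orders that contain a convex copy of $U$ and are isomorphic to a convex subset of $U$. From $X\cong XU$ and $U\cong X'X$ we get $X\in\mathcal C$. Cutting the first factor of $U^2\cong U$ into two nonempty segments, we can write $U=U_1+U_2$ with $U_1,U_2\in\mathcal C$.

\begin{lemma}\label{twoends}
Let $P,P',I,F\in\mathcal C$. If both $P$ and $P'$ have an initial segment isomorphic to $I$ and a final segment isomorphic to $F$, then $P\cong P'$.
\end{lemma}

\begin{proof}
The order $P$ embeds convexly in $U$, and hence in $I$. Write $I\cong K+P+L$. Then $I$ is isomorphic to an initial segment of $P+L$, and $P+L$ is isomorphic to a final segment of $I$. By Lindenbaum's theorem, $I\cong P+L$. So $P$ is isomorphic to an initial segment of $I$, and hence of $P'$. Symmetrically, $P'$ is isomorphic to a final segment of $F$, and hence of $P$. Apply Lindenbaum's theorem again.
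\end{proof}

\begin{lemma}\label{tiles}
The order $U$ has a partition into convex sets $T$ with the following properties. Either $T$ has cofinality $\omega$, or both $T$ and $U$ have a maximum. Either $T$ has coinitiality $\omega$, or both $T$ and $U$ have a minimum.
\end{lemma}

\begin{proof}
Compose an isomorphism $U\to U^2$ with the projection to the first factor. This gives a weakly increasing surjection $\pi:U\to U$ whose fibres are all isomorphic to $U$.

Write $x\preceq y$ if $\pi^mx\le\pi^ny$ for some $m,n\ge0$. This relation contains $\le$. It is transitive, because $\pi^mx\le\pi^ny$ and $\pi^ky\le\pi^lz$ imply $\pi^{m+k}x\le\pi^{n+l}z$. So ``$x\preceq y$ and $y\preceq x$'' is an equivalence relation with convex classes. Let $T$ be a class. Every $x$ is equivalent to $\pi x$, so $\pi^{-1}(T)=T$ and $\pi(T)=T$.

If $T$ has a maximum $t$, then $\pi t=t$. Thus $t$ is the maximum of the fibre $\pi^{-1}(t)\subseteq T$, and so $U$ has a maximum.

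If $T$ has no maximum, fix $x\in T$. For all $m,n$ choose $y_{m,n}\in T$ with $\pi^ny_{m,n}>\pi^mx$. Each $y\in T$ satisfies $\pi^ny\le\pi^mx$ for some $m,n$, and then $y<y_{m,n}$. So $T$ has cofinality $\omega$. The argument at the left end is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $T$ be a part of the partition in Lemma~\ref{tiles}. The orders $TX$ and $TU$ are convex in $UX\cong X$ and $U^2\cong U$ respectively, and each contains a convex copy of $U$. So both belong to $\mathcal C$. We claim that they have isomorphic final segments belonging to $\mathcal C$.

Suppose that $T$ and $U$ have maxima. Then $X$ has a maximum, since $XX'\cong U$. So $X\cong XU$ ends with a copy of $U$. Hence both $TX$ and $TU$ end with a copy of $U$.

Otherwise, let $t_0<t_1<\cdots$ be cofinal in $T$. In each of $TX$ and $TU$, choose for every $n$ a convex copy of $U_1+U_2$ inside the summand that replaces $t_n$, and cut it between $U_1$ and $U_2$. Each piece between consecutive cuts belongs to $\mathcal C$, begins with $U_2$ and ends with $U_1$. By Lemma~\ref{twoends}, all these pieces, in both orders, are isomorphic to a single order $H$. So both orders have a final segment isomorphic to $\omega H$, and this segment belongs to $\mathcal C$. The claim follows.

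Symmetrically, $TX$ and $TU$ have isomorphic initial segments belonging to $\mathcal C$. Lemma~\ref{twoends} gives $TX\cong TU$. Summing over the parts,
\[
X\cong UX=\sum_TTX\cong\sum_TTU=U^2\cong U.\qedhere
\]
\end{proof}

\section{Remaining questions}

For $d\ge3$, our orders with $\Sp(X,Y)=\{d,2d,\dots\}$ have cardinality $(2^{\aleph_0})^+$. We do not know whether countable examples exist for these $d$. We also have not determined all sets of the form $\Sp(X,Y)$, or all representable semigroups.

\begin{thebibliography}{9}

\bibitem{BC} S. Barbina and K. Chicot, \emph{Towards a classification of countable 1-transitive trees: countable lower 1-transitive linear orders}, arXiv preprint, April 2015.

\bibitem{CT} G. Campero-Arena and J. K. Truss, \emph{Countable, 1-transitive, coloured linear orderings II}, Fund. Math. 183 (2004).

\bibitem{DS} A. C. Davis and W. Sierpi\'nski, \emph{Sur les types d'ordre distincts dont les carr\'es sont \'egaux}, C. R. Acad. Sci. Paris 235 (1952).

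\bibitem{E1} G. Ervin, \emph{Every linear order isomorphic to its cube is isomorphic to its square}, Adv. Math. 313 (2017); arXiv:1609.07872.

\bibitem{E2} G. Ervin, \emph{Distinct orders dividing each other on both sides}, Proc. Amer. Math. Soc. 147 (2019); arXiv:1810.10913.

\bibitem{EG} G. Ervin and E. Gu, \emph{Left absorption in products of countable orders}, arXiv:2309.13535.

\bibitem{S} W. Sierpi\'nski, \emph{Cardinal and Ordinal Numbers}, PWN, Warsaw, 1958.

\end{thebibliography}

\end{document}
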